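\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\def\cp{\mbox{\rm cp}}

\title{\vspace{-0.7cm}Simpler proofs of four extremal results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of four theorems of Conlon, Fox and Sudakov, concerning induced forests, the hypergraph Erd\H{o}s--Rogers function, clique partitions and Hilbert cubes. The only outside result used is Bertrand's postulate. For the first two problems, the simpler argument also gives a better bound.
\end{abstract}

\section{Introduction}

The paper \cite{CFS} of Conlon, Fox and Sudakov is a collection of independent theorems, so more than one of them could be called its main result. We reprove four, each at full strength and without using any lemma from that paper. We do not treat its results on Ramsey saturated graphs, online Ramsey games or complements of forests. The sections below can be read in any order, and each discusses the relevant earlier work.

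In Section \ref{sec:induced}, we replace the iterative argument for induced forests \cite[Theorem 2.1]{CFS} by one random choice and one integral. This improves the bound to one of the correct order in the exponent. In Section \ref{sec:rogers}, we prove the lower bound for the Erd\H{o}s--Rogers function \cite[Theorem 5.2]{CFS} by the pigeonhole principle alone, raising the exponent from $1/3$ to $1/2$. In Section \ref{sec:partitions}, we obtain the main theorem on clique partitions \cite[Theorem 6.2]{CFS} from an explicit set of points in a finite plane, with no recursive construction of designs. In Section \ref{sec:Hilbert}, we prove the theorem on Hilbert cubes \cite[Theorem 7.1]{CFS}, whose original proof is the one that needs the heaviest machinery. Here two applications of a short pigeonhole lemma take the place of the inverse Littlewood--Offord theorem.

We write $\log$ for the binary logarithm and $[n]$ for $\{1,\dots,n\}$. The constants have been chosen for convenience.

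\section{Induced star forests in bipartite graphs} \label{sec:induced}

A {\it star forest} is a graph whose components are stars, where a single vertex counts as a star. Alon \cite{Al} proved that a bipartite graph with $n$ vertices and average degree at most $d$ has an induced star forest on $(\frac12+\delta)n$ vertices with $\delta=e^{-O(d^2)}$. He also showed that, even for general forests, $\delta$ cannot exceed $e^{-\Omega(\sqrt d)}$. Conlon, Fox and Sudakov \cite{CFS} obtained $\delta=(2^7d^2)^{-4d}$ for positive integers $d$, by running a greedy selection along a recursively defined sequence of degree thresholds.

The following bound is stronger for every $d\geq1$. We use the standard method of random sampling and deletion, but average over the sampling probability instead of searching for a good one.

\begin{theorem} \label{thm:induced}
Every bipartite graph with $n$ vertices and average degree at most $d$ has an induced star forest on at least $(\frac12+\frac12e^{-d-1})n$ vertices.
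\end{theorem}

\begin{proof}
Let the parts be $X$ and $Y$, with $|X|\leq|Y|$, and let the largest induced star forest have $(\frac12+\delta)n$ vertices. Since $Y$ is independent, $\delta\geq0$. Keep each vertex of $X$ independently with probability $p$, and then keep those vertices of $Y$ which have at most one kept neighbor. The kept vertices induce a star forest. A vertex of $Y$ of degree $k$ is lost with probability
\[b_k(p)=1-(1-p)^k-kp(1-p)^{k-1},\]
where $b_0=0$. Taking expectations and using $p|X|+|Y|\geq(1+p)n/2$, we get
\begin{equation} \label{eq:forest}
\frac{pn}{2}\leq\delta n+\sum_{y\in Y}b_{\deg(y)}(p) \qquad \mbox{for all } 0<p<1.
\end{equation}
For $k\geq1$, we have
\[\int_0^1\frac{b_k(p)}{p^2}\,dp=\left[\frac{(1-p)^k-1}{p}\right]_0^1=k-1.\]
Now divide (\ref{eq:forest}) by $p^2$ and integrate from $a=e^{-d-1}$ to $1$. This gives
\[\frac{(d+1)n}{2}\leq\frac{\delta n}{a}+\sum_{y\in Y}\deg(y)\leq\frac{\delta n}{a}+\frac{dn}{2},\]
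so $\delta\geq a/2$.
\end{proof}

It was asked in \cite{CFS} whether Alon's upper bound can be improved to $e^{-\Omega(d)}$. The next example shows that it can, so the optimal $\delta$ is $e^{-\Theta(d)}$.

\begin{theorem}
For every positive integer $h$, there is a bipartite graph with $n=2^{h+2}$ vertices and average degree at most $4h$ in which every induced forest has at most $(\frac12+2^{-h-1})n$ vertices.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be disjoint sets of size $N=2^h$. Take a complete binary tree whose leaves are the vertices of $X$ and whose $N-1$ internal nodes are distinct vertices of $Y$. Define a bipartite graph by joining each internal node to all the leaves below it. This graph has $hN$ edges. For any nonempty $A\subseteq X$, the paths from the root to $A$ branch at $|A|-1$ nodes, so at least $|A|-1$ vertices of $Y$ have two or more neighbors in $A$. Add the edges of the same construction with $X$ and $Y$ interchanged.

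Now replace each vertex by two copies and each edge by a $K_{2,2}$. The result has $4N$ vertices and at most $8hN$ edges. Given an induced forest, let $A_i\subseteq X$ and $B_i\subseteq Y$ consist of the vertices with at least $i$ copies in the forest. No vertex of $B_2$ has two neighbors in $A_1$, since this would create a $4$-cycle. Hence $|A_1|+|B_2|\leq N+1$ and, by symmetry, $|A_2|+|B_1|\leq N+1$. The forest therefore has at most $2N+2$ vertices.
\end{proof}

Disjoint copies of this graph give examples with arbitrarily many vertices.

\section{The Erd\H{o}s--Rogers function for triple systems} \label{sec:rogers}

Let $f^{(3)}_{s,s+1}(n)$ be the largest $p$ such that every $K_{s+1}^{(3)}$-free $3$-uniform hypergraph on $n$ vertices has a set of $p$ vertices spanning no $K_s^{(3)}$. Improving on Dudek and Mubayi \cite{DM}, Conlon, Fox and Sudakov \cite{CFS} proved that, for fixed $s\geq3$,
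\[f^{(3)}_{s,s+1}(n)=\Omega\left(\left(\frac{\log n}{\log\log\log n}\right)^{1/3}\right).\]
Their proof combines a biased version of the Erd\H{o}s--Rado argument \cite{ER} with Shearer's bound \cite{Sh} for independent sets in $K_s$-free graphs. The exponent $1/3$ is still the one quoted in recent work such as \cite{DL}. We need neither the bias nor Shearer's bound.

\begin{theorem} \label{thm:rogers}
If $s\geq3$, $p\geq2$ and $n\geq p^{p^2}$ are integers, then $f^{(3)}_{s,s+1}(n)\geq p$. In particular, for all large $n$,
\[f^{(3)}_{s,s+1}(n)\geq\left\lfloor\left(\frac{\log n}{\log\log n}\right)^{1/2}\right\rfloor.\]
\end{theorem}

Suppose that a vertex $u$ forms an edge with every pair from a set $U$. Then $U$ spans no $K_s^{(3)}$, since adding $u$ would give a $K_{s+1}^{(3)}$. So it is enough to find either such a set of size $p$ or an independent set of size $p$. Fox and He \cite{FH} showed that $(2p)^{p^2}$ vertices suffice for this when $p\geq 3$, using the vertex online Ramsey game of \cite{CFS10}. The asymptotic bound in Theorem \ref{thm:rogers} is thus a consequence of their work, though we have not seen this noted. The proof below is a pared-down form of the greedy method of \cite{ER, CFS10, FH}.

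\medskip\noindent{\bf Proof of Theorem \ref{thm:rogers}:}
Let $R_0$ be the vertex set. For $i=1,\dots,p^2$, we choose a vertex $v_i\in R_{i-1}$ and a set $R_i\subseteq R_{i-1}\setminus\{v_i\}$, and we declare $v_i$ to be either a {\it leader} or a {\it follower} of an earlier leader. We stop if we ever have $p$ leaders.

At step $i$, pick any $v_i\in R_{i-1}$. Classify each $w\in R_{i-1}\setminus\{v_i\}$ by the first leader $u$ for which $\{u,v_i,w\}$ is an edge, with one extra class for those $w$ which have no such leader. Let $R_i$ be a largest class. If it is the class of $u$, then $v_i$ becomes a follower of $u$. If it is the extra class, then $v_i$ becomes a leader. There are at most $p$ classes, so $|R_i|\geq\lceil(|R_{i-1}|-1)/p\rceil$. By induction, $|R_i|\geq p^{p^2-i}$, and every step can be carried out.

All vertices chosen after $v_i$ lie in $R_i$. Hence no three leaders form an edge, while each leader forms an edge with any two of its followers. If we reach $p$ leaders, they form an independent set. Otherwise, the $p^2$ chosen vertices consist of at most $p-1$ leaders and their followers, so some leader has at least $p$ followers. In both cases we have $p$ vertices spanning no $K_s^{(3)}$.
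{\hfill$\Box$\medskip}

A gap remains, as the best upper bound we know of is $O(\log n/\log\log n)$, due to Lin and Niu \cite{LN}.

\section{Clique partitions of complements of sparse graphs} \label{sec:partitions}

Write $\cp(G)$ for the least number of cliques whose edge sets partition the edge set of $G$. Cavers and Verstra\"ete \cite{CV} conjectured that $\cp(\overline F)=o(n^2)$ whenever $F$ has $n$ vertices and maximum degree $o(n)$. Conlon, Fox and Sudakov \cite{CFS} deduced this from the following theorem, which they stated with an unspecified constant.

\begin{theorem} \label{thm:cp}
A graph $F$ with $n$ vertices and $m\geq\sqrt n$ edges satisfies $\cp(\overline F)\leq10(mn)^{2/3}$.
\end{theorem}

As in \cite{CFS}, we split $K_n$ into few small cliques and then repair those which contain an edge of $F$. The bulk of the work in \cite{CFS} is the first step, an induction which embeds Tur\'an graphs in projective planes and recurses on their parts. We do this step directly by placing the vertices on parabolas. The use of a parabola to avoid collinear points goes back to Erd\H{o}s (see \cite{Ro}).

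\medskip\noindent{\bf Proof of Theorem \ref{thm:cp}:}
Let $s=(mn)^{1/3}$, so that $\sqrt n\leq s\leq n$. By Bertrand's postulate, there is a prime $q$ with $s\leq q\leq2s$. Let $k=\lceil n/s\rceil$ and note that $k\leq q$ and $k\leq2n/s$. The set
\[P=\{(x,x^2+j): x\in\mathbb F_q,\ 0\leq j<k\}\subseteq\mathbb F_q^2\]
has $kq\geq n$ points, so we may identify the vertices of $F$ with distinct points of $P$. A line meets each of the $k$ parabolas in at most two points, and any two points lie on exactly one line. The $q^2+q$ lines of $\mathbb F_q^2$ therefore partition the edges of $K_n$ into cliques with at most $2k$ vertices each.

Now delete the edges of $F$ one at a time. To delete $uv$, take the clique $Q$ of the current partition which contains it, and replace $Q$ by $Q\setminus\{u\}$ together with the single edges $uw$ for $w\in Q\setminus\{u,v\}$. This adds fewer than $2k$ cliques, and every clique still has at most $2k$ vertices. Hence
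\[\cp(\overline F)\leq q^2+q+2km\leq4s^2+2s+4mn/s\leq10s^2. \tag*{$\Box$}\]

\section{Hilbert cubes in random sets} \label{sec:Hilbert}

For a finite subset $X$ of an abelian group, let $\Sigma(X)$ be its set of subset sums, including $0$. A {\it Hilbert cube of dimension $d$} is a set $x_0+\Sigma(X)$, where $x_0$ is a non-negative integer and $X$ consists of $d$ distinct positive integers. Hegyv\'ari \cite{He} showed that a random subset of $[n]$ of small fixed density typically has no cube of dimension $c\sqrt{\log n\log\log n}$, for a suitable constant $c$. Conlon, Fox and Sudakov \cite{CFS} obtained the correct order $\sqrt{\log n}$ for every fixed density. We prove their theorem with an explicit constant.

\begin{theorem} \label{thm:cube}
Fix $0<\delta<1$ and let $A$ contain each element of $[n]$ independently with probability $\delta$. With probability tending to $1$, every Hilbert cube in $A$ has dimension less than $8\sqrt{\log n/\log(1/\delta)}$.
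\end{theorem}

The proof is a union bound, and the difficulty lies in counting the sets $X$ with few subset sums. In \cite{CFS}, this is done with the inverse Littlewood--Offord theorem of Tao and Vu \cite{TV}. The theorem also follows, up to the constant, from the recent result of Dahia, Marciano and Souza \cite{DMS} on sumsets in random sets, whose proof uses Chang's form of Freiman's theorem among other tools. Our argument needs no structure theorem.

We first recall that any set $X$ of $d$ positive integers satisfies
\begin{equation} \label{eq:basic}
|\Sigma(X)|>d^2/2.
\end{equation}
Indeed, if we add a new largest element $x$ to a set $Z$ with sum $\sigma$, then $\sigma+x$ and $\sigma+x-z$ for $z\in Z$ are $|Z|+1$ new subset sums.

The next lemma uses the familiar fact that if $x$ creates few new subset sums, then the old sums lie in few progressions of difference $x$. Over the integers, this fact is used by Conlon, Fox and Pham \cite{CFP}. Carpenter, Defant and Kravitz \cite{CDK} combine it with the same pigeonhole step as below and then apply the Freiman--Ruzsa theorem. What we add is to apply the step a second time, modulo $x$.

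\begin{lemma} \label{lem:walk}
Let $a_1,\dots,a_k$ be distinct elements of an abelian group with at most $t$ subset sums, where $t$ is real, and let $1\leq m<k$ be an integer. Then there is an index $i>k-m$ such that either $a_i$ has order at most $t$, or
\[\Sigma(\{a_1,\dots,a_{k-m}\})\subseteq\{b-ja_i: b\in B,\ 1\leq j\leq t\}\]
for some set $B$ of at most $t/m$ group elements.
\end{lemma}

\begin{proof}
Let $S_i=\Sigma(\{a_1,\dots,a_i\})$. The $m$ sets $S_i\setminus S_{i-1}$ with $k-m<i\leq k$ are disjoint subsets of $S_k$, so one of them, say $B=S_i\setminus S_{i-1}$, has size at most $t/m$. Suppose that $a_i$ has order greater than $t$ and let $s\in S_{k-m}\subseteq S_{i-1}$. The elements $s+ja_i$ with $0\leq j\leq t$ are distinct and there are more than $t$ of them, so they cannot all lie in $S_{i-1}$. The first one which does not is in $S_{i-1}+a_i\subseteq S_i$, and hence in $B$.
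\end{proof}

We can now do the counting. The last step of the proof, in which each element either doubles the number of sums or lies in a small difference set, is due to Erd\H{o}s and Spencer \cite{ES} and also appears in \cite{CFS}.

\begin{lemma} \label{lem:count}
Let $m$ and $t$ be positive integers, $d=3m$ and $L=t/m^2$. There are at most $n^{2+3L}t^{3d}$ sets $X\subseteq[n]$ with $|X|=d$ and $|\Sigma(X)|=t$.
\end{lemma}

\begin{proof}
Let $x_1<\dots<x_{3m}$ be the elements of such a set. They all have infinite order in $\mathbb Z$, so Lemma \ref{lem:walk} gives an $x=x_i$ with $i>2m$ such that the subset sums of $x_1,\dots,x_{2m}$ occupy at most $t/m$ residue classes modulo $x$. Since $x_1,\dots,x_{2m}$ are positive and less than $x$, we may identify them with their residues.

Relabel these residues as $y_1,\dots,y_{2m}$ so that their orders in $\mathbb Z/x\mathbb Z$ are non-decreasing. Apply Lemma \ref{lem:walk} in this group, with $t/m$ in place of $t$. We obtain an element $y$ among $y_{m+1},\dots,y_{2m}$, and one of the following holds for $Y=\{y_1,\dots,y_m\}$.
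\begin{itemize}
\item The order of $y$ is at most $t/m$. Then $Y$ lies in the set of residues of order at most $t$. This set is determined by $x$ and has size at most $t^2$, since a cyclic group has at most $k$ elements of order $k$.
\item $Y$ lies in $\{b-jy: b\in B,\ 1\leq j\leq t\}$ for some nonempty set $B$ of at most $L$ residues. This set is determined by $x$, $y$ and $B$ and again has size at most $t^2$.
\end{itemize}
There are at most $n$ choices for each of $x$ and $y$ and at most $n^L$ for $B$. Hence there are at most $2n^{2+L}t^{2m}$ possibilities for $Y$.

Now add the other $2m$ elements of $X$ to $Y$ one at a time. Let $Z$ be the set built so far and $z$ the next element. If $z\in\Sigma(Z)-\Sigma(Z)$, there are at most $t^2$ choices for $z$. Otherwise, there are at most $n$ choices, but $\Sigma(Z)+z$ is disjoint from $\Sigma(Z)$. By (\ref{eq:basic}), $z$ then creates $|\Sigma(Z)|\geq|\Sigma(Y)|>m^2/2$ new sums, so this happens at most $2L$ times. There are at most $2^{2m}$ ways to decide at which steps it happens. As $t\geq2$, the number of sets $X$ is at most
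\[2n^{2+L}t^{2m}\cdot2^{2m}n^{2L}t^{4m}\leq n^{2+3L}t^{9m},\]
as claimed.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:cube}:}
Let $d=3m$ be the least multiple of $3$ with $d\geq7\sqrt{\log n/\log(1/\delta)}$. A cube contains cubes of all smaller dimensions, so it suffices to show that $A$ is unlikely to contain a cube of dimension $d$.

Such a cube has size $t>d^2/2$ by (\ref{eq:basic}), so $L=t/m^2=9t/d^2>3$. There are at most $n$ choices for $x_0$. By Lemma \ref{lem:count}, the number of cubes in $[n]$ of dimension $d$ and size $t$ is therefore at most
\[n^{3+3L}t^{3d}\leq n^{4L}t^{3d}=n^{36t/d^2}t^{3d}\leq\delta^{-36t/49}\,t^{3\sqrt{2t}}.\]
Once $d$ is large, $t^{3\sqrt{2t}}\leq\delta^{-t/49}$ for all $t>d^2/2$. Each of these cubes lies in $A$ with probability $\delta^t$, so the probability that $A$ contains a cube of dimension $d$ is at most
\[\sum_{t>d^2/2}\delta^{12t/49},\]
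which tends to $0$ as $n\to\infty$.
{\hfill$\Box$\medskip}

The exponent of $n$ in Lemma \ref{lem:count} is linear in $t/d^2$, whereas the count in \cite{CFS} is logarithmic in this ratio for $t\leq d^3$. The weaker count suffices because the exponent in $\delta^t$ is also linear in $t$, and it lets us handle all $t$ at once.

For $\delta\leq1/2$, the last estimate holds whenever $d$ is a multiple of $3$ exceeding an absolute constant and $n\leq\delta^{-d^2/49}$. Taking $\delta=1/r$ and summing over the colors shows that, for such $d$, some $r$-coloring of the integers up to $r^{d^2/49}$ has no monochromatic cube of dimension $d$. This recovers the lower bound $r^{\Omega(d^2)}$ for Hilbert's coloring problem given in \cite{CFS}.

\end{document}
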